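\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\,{\rm d}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\Ei}{\operatorname{Ei}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Almost primes]{On higher-order monotonicity of Erd\H{o}s sums of almost primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2013, Banks and Martin conjectured that the sums $f_{k,y}=\sum_n 1/(n\log n)$, over products $n$ of $k$ primes exceeding $y$, decrease in $k$. For $y\ge2$ this was proved for large $k$ by Gorodetsky, Lichtman and Wong, and recently for all $k$ by Alexeev et al. We determine how far this property extends to higher differences. As $y\to\infty$, the successive differences of $f_{k,y}$ alternate in sign, simultaneously for all $k\ge1$, up to order $(\kappa+o(1))y^2$ and no further. Here $\kappa\approx16.0$ is an explicit constant. Below this threshold we give a uniform asymptotic formula.

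We also extend the Gorodetsky--Lichtman--Wong asymptotic for the unsifted sums $f_{k,1}$ to their $r$th differences, uniformly for $k>r$, and locate the last change of sign at $k=r+\sqrt{2r}+\log r+O(1)$.
\end{abstract}

\maketitle

\section{Introduction}

An integer $n$ is a $k$-almost prime if $\Omega(n)=k$, where $\Omega$ counts prime factors with multiplicity. For $k\ge1$ and $y\ge1$, consider the Erd\H{o}s sums
\[
f_{k,y}=\sum_{\substack{\Omega(n)=k\\ p\mid n\Rightarrow p>y}}\frac1{n\log n},\qquad f_k=f_{k,1}.
\]
The boundedness of $f_k$ goes back to Erd\H{o}s \cite{Erd} in 1935, and the inequality $f_k\le f_1$ to Zhang \cite{Zh} in 1993. A 2013 conjecture of Banks and Martin \cite{BM} asserts that $f_{k,y}$ decreases in $k$. This fails for $y=1$, since Lichtman \cite{L} showed that $f_k$ is smallest at $k=6$. Gorodetsky, Lichtman and Wong \cite{GLW} then proved
\begin{align}
f_k&=1-2^{-k}\big(a_1k^2+O(k\log(k+1))\big),\label{eq:GLW1}\\
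f_{k,y}&=\prod_{p\le y}\Big(1-\frac1p\Big)+a_y2^{-k}+O_y(k^33^{-k})\qquad(y\ge2),\label{eq:GLW2}
\end{align}
with $a_1=0.0656\cdots$ and $a_y>0$. Thus $f_k$ eventually increases, while $f_{k,y}$ eventually decreases if $y\ge2$. In 2026, Alexeev et al.\ \cite{ABL} proved the Banks--Martin conjecture for sets of odd primes, which gives $f_{k,y}\ge f_{k+1,y}$ for all $k\ge1$ and $y\ge2$. Using interval arithmetic, Padhi \cite{Pad} proved that $f_k<f_{k+1}$ for $k\ge6$, and that $f_{k,2}>f_{k+1,2}$ for $k\ge1$.

The signs of the first differences are therefore known, and we turn to
\[
\nabla^rf_{k,y}=\sum_{j=0}^r(-1)^j\binom rj f_{k+j,y}.
\]
Positivity for all $k$ means that the sequence decreases if $r=1$, that it is convex if $r=2$, and so on. A sequence whose differences $\nabla^r$ are all nonnegative is {\it completely monotone}. For $r\ge2$, \eqref{eq:GLW2} gives positivity only when $k$ is large in terms of $r$ and $y$. Our main result covers every $k\ge1$, and finds asymptotically the exact order up to which monotonicity persists.

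Let $\Ei(w)=\gamma+\log w+\sum_{n\ge1}w^n/(n\cdot n!)$ be the exponential integral. For nonzero $w=\alpha+i\theta$ with $\alpha,\theta\ge0$, put
\begin{equation}\label{def:kappa}
U(\alpha,\theta)=\Re\big(e^{-w}(\Ei(w)+\pi i)\big),\qquad
\kappa=\inf_{\alpha\ge0}\ \sup_{0<\theta\le\pi/4}\frac{e^{-\alpha}U(\alpha,\theta)}{1-\cos\theta}.
\end{equation}
We shall prove that $0<\kappa<\infty$. Numerically $\kappa\approx16.0$, attained near $(\alpha,\theta)=(0.22,0.29)$. These approximations are not used in the proofs.

\begin{theorem}\label{thm:main}
Let $\varepsilon>0$, and let $y$ be sufficiently large in terms of $\varepsilon$.
\begin{enumerate}
\item[(i)] If $0\le r\le(\kappa-\varepsilon)y^2$, then $\nabla^rf_{k,y}>0$ for every $k\ge1$.
\item[(ii)] If $r\ge(\kappa+\varepsilon)y^2$, then $\nabla^rf_{k,y}<0$ for some $k\ge1$.
\end{enumerate}
\end{theorem}

For the sums over all integers and over odd integers, we find where the $r$th differences take on their final sign, up to a bounded error. Let $k_1(r)$ be the least index from which $\nabla^rf_k$ stays negative, and $k_2(r)$ the least index from which $\nabla^rf_{k,2}$ stays positive.

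\begin{theorem}\label{thm:threshold}
For $r\ge1$ we have
\[
k_1(r)=r+\sqrt{2r}+\log r+O(1),\qquad k_2(r)=\tfrac12\big(r+3\sqrt r+3\log r\big)+O(1).
\]
Moreover, there is no $y\ge1$ for which $(f_{k,y})_k$ is completely monotone.
\end{theorem}

These results rest on versions of \eqref{eq:GLW1} and \eqref{eq:GLW2} that are uniform in $r$. Write
\begin{equation}\label{def:b}
\phi(z)=z^{-k}\Big(1-\frac1z\Big)^r,\qquad
b_m=e^{-m\gamma}\,[\tau^{m-1}]\exp\Big(m\int_0^\tau\frac{1-e^{-u}}u\dd u\Big),
\end{equation}
where $[\tau^j]$ extracts a Taylor coefficient. We shall see that $e^{-\gamma}\le b_m<1$.

\begin{theorem}\label{thm:sifted}
Let $\varepsilon>0$, and let $y$ be sufficiently large in terms of $\varepsilon$. Uniformly for $k\ge1$ and $0\le r\le(\kappa-\varepsilon)y^2$,
\[
\nabla^rf_{k,y}=\frac{1+O_\varepsilon(1/\log y)}{\log y}\sum_{m\ge1}\frac{b_m}{m^{k+1}}\Big(1-\frac1m\Big)^r.
\]
\end{theorem}

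\begin{theorem}\label{thm:fixed}
Fix $y\ge1$ and let $q$ be the least prime exceeding $y$. For $r\ge0$ put
\[
h=k-\frac r{q-1},\qquad N=1+h+\sqrt r,\qquad W(h)=q!\,[u^q]\exp\Big(hu-\frac{qr}{2(q-1)^2}u^2\Big).
\]
There are real $c_1,\dots,c_q$, depending only on $y$ and with $(-1)^{q-1}c_q>0$, such that uniformly for $r\ge0$ and $h\ge1$,
\begin{equation}\label{eq:fixed}
\nabla^rf_{k,y}=\sum_{m<q}c_m\phi(m)+c_q\phi(q)\Big(W(h)-qW'(h)\log N+O_y(N^{q-1})\Big).
\end{equation}
\end{theorem}

Comparison with \eqref{eq:GLW1} and \eqref{eq:GLW2} gives $(c_1,c_2)=(1,-a_1)$ for $y=1$, and $c_2=a_y$ for $y\ge2$. In particular, for all $k>r\ge0$,
\[
\nabla^r(1-f_k)=\frac{a_1}{2^{k+r}}\Big((k-r)^2-2r-4(k-r)\log N+O(N)\Big),\qquad N=1+k-r+\sqrt r.
\]

\begin{remark}
Theorem~\ref{thm:main} is asymptotic in $y$. We do not determine the order of monotonicity for any individual $y$, such as $y=2$.
\end{remark}

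\subsection{A sequence of integrals}
The main term of Theorem~\ref{thm:sifted} may be expressed through
\[
I_0=1,\qquad I_k=\int_{[0,1]^k}\frac{\dd x_1\cdots\dd x_k}{1+x_1+x_1x_2+\dots+x_1\cdots x_k}.
\]
These integrals are studied in \cite{GLW}, where it is shown that $I_k=e^{-\gamma}+O(2^{-k})$.

\begin{proposition}\label{prop:b}
We have $e^{-\gamma}=b_1<b_2<\dots<1$, and $I_{k-1}=\sum_{m\ge1}b_mm^{-k-1}$ for $k\ge1$.
\end{proposition}

So $I_k$ is completely monotone, and Theorem~\ref{thm:sifted} says that $\nabla^rf_{k,y}\sim\nabla^rI_{k-1}/\log y$.

\subsection{Proof of monotonicity results}
Theorem~\ref{thm:main}(i) follows from Theorem~\ref{thm:sifted}, since $b_m>0$. Part (ii) is proved in Section~\ref{sec:sharp}.

Let us deduce Theorem~\ref{thm:threshold} from Theorem~\ref{thm:fixed}. The latter shows that $k_1(r)$ and $k_2(r)$ are finite, so we may take $r$ large. As $W$ is a rescaled Hermite polynomial, its zeros are real, simple, and fixed multiples of $\sqrt r$. The largest is $h_0=\sqrt{2r}$ for $q=2$, and $h_0=\frac32\sqrt r$ for $q=3$. For any $q$ and $h=h_0+x$ with $x\ge0$, we have $W=xV$ and $W'=V(1+O(x/N))$, where $V\asymp N^{q-1}$. Hence the last factor in \eqref{eq:fixed} equals
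\[
V\cdot\Big(x-\frac q2\log r+O\Big(1+\frac{x\log r}{\sqrt r}\Big)\Big).
\]
For a suitable constant $C$, this is negative if $0\le x\le\frac q2\log r-C$ and positive if $x\ge\frac q2\log r+C$, with absolute value at least $V$.

When $x=O(\log r)$, the terms $m<q$ in \eqref{eq:fixed} are exponentially smaller than $\phi(q)$, because $t^{-1}(1-1/t)^{q-1}$ increases strictly on $[1,q]$. Thus $\nabla^rf_{k,y}$ takes negative values for every $y\ge2$. For $q=2$ the sum over $m<q$ vanishes, and for $q=3$ it is $a_2\phi(2)>0$. Theorem~\ref{thm:threshold} follows.

\subsection{Proof method: a Dirichlet series in $k$}
The permutation analogue of $f_k$ is $\zeta(k+1)$, by \cite{GLW}. It is completely monotone because it is a positive combination of the sequences $m^{-k}$. We show that $f_{k,y}$ is a similar series $\sum_m\nu_mm^{-k-1}$ plus a contour integral $\frac1{2\pi i}\int B(z)z^{-k-1}\dd z$, in which $B$ accounts for the poles of the Euler factors. At $z=ye^{-\alpha+i\theta}$ the size of $B$ is about $e^{-yU(\alpha,\theta)}$. Taking $r$ differences costs a factor $\exp(r(1-\cos\theta)/|z|)$ relative to the series, and $\kappa$ measures the largest $r$ that the best contour can absorb. To prove sharpness, we show that monotonicity of higher order would make $B$ smaller than it is.

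The generating functions $F$ and $G$ below, and the integral over $s$, are those of \cite{L,GLW}. Beyond these we use Mertens' theorems, the prime number theorem with error $O(x/\log^4x)$ and the Brun--Titchmarsh inequality \cite{MV}, together with the Phragm\'en--Lindel\"of principle and the two-constants theorem \cite{Ran}.

\section{Sifted sums}\label{sec:sifted}

\subsection{Preparation}
Throughout, $q$ is the least prime exceeding $y$, and $c,C$ are positive constants that may change from line to line. Put $z_p=zp^{-s}$ and, for $\Re s>1$,
\[
F(s,z)=\prod_{p>y}(1-z_p)^{-1},\qquad G(s,z)=(s-1)^zF(s,z).
\]
For any $X\ge y$ we have
\begin{equation}\label{eq:G}
G(s,z)=\Big((s-1)\zeta(s)\prod_{p\le X}(1-p^{-s})\Big)^z\prod_{y<p\le X}\frac1{1-z_p}\prod_{p>X}\frac{(1-p^{-s})^z}{1-z_p}.
\end{equation}
This continues $G$ to all $z$ and all $s$ in a fixed disc about $1$, with poles only where some $z_p=1$. It also continues $F$, with a branch point at $s=1$. Write $G(1+t,z)=\sum_{j\ge0}g_j(z)t^j$ and
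\[
S(t,z)=\sum_{m\ge1}g_{m-1}(z)\frac{t^{m-z}}{m-z}.
\]
For small $t$, this is a primitive of $F(1+t,z)$ satisfying $S(te^{2\pi i},z)=e^{-2\pi iz}S(t,z)$. Since $1/(n\log n)=\int_1^\infty n^{-s}\dd s$, for $|z|<1$ and small $\delta>0$ we have
\begin{equation}\label{eq:Phi}
\Phi(z):=\sum_{k\ge1}f_{k,y}z^k=\int_1^\infty(F-1)\dd s=S(\delta,z)-\delta+\int_{1+\delta}^\infty(F-1)\dd s.
\end{equation}
The last expression is independent of $\delta$. It continues $\Phi$ to $\CC\setminus[q,\infty)$, with at most simple poles at the integers $1\le m<q$ and residues $-g_{m-1}(m)$.

For the rest of this section and the next, $y$ is large, $L=\log y$, and $o(\cdot)$ refers to $y\to\infty$. Let
\[
E_1(\tau)=\int_\tau^\infty\frac{e^{-u}}u\dd u=-\gamma-\log\tau+\int_0^\tau\frac{1-e^{-u}}u\dd u,
\]
so that $b_m$ is the residue of $e^{mE_1(\tau)}$ at $0$. We always match the branch of $\log\tau$ to that of $\log(s-1)$.

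\begin{lemma}\label{lem:approx}
Fix $T\ge1$. Let $|z|\ge1$, $X=\max(y,|z|)$ and $\tau=(s-1)\log X$. For $|\tau|\le T$,
\begin{equation}\label{eq:approx}
F(s,z)=\exp\Big(zE_1(\tau)+O_T\Big(\frac{|z|}{\log X}\Big)\Big)\prod_{y<p\le X}\frac1{1-z_p}\prod_{p>X}\frac{e^{-z_p}}{1-z_p},
\end{equation}
where the error term is holomorphic in $\tau$, and $\sum_{p>X}|z_p|^2\ll_T|z|/\log X$. If moreover $|1-z_p|\ge\eta$ for all $p>y$, where $0<\eta\le\frac12$, then
\begin{equation}\label{eq:upper}
\log|F(s,z)|\le\Re\big(zE_1(\tau)\big)+O_T\Big(\frac{|z|\log(1/\eta)}{\log X}\Big).
\end{equation}
\end{lemma}
\begin{proof}
By Mertens' theorem and partial summation, the logarithmic derivative of the first bracket in \eqref{eq:G} at $s=1+t$ is
\[
\sum_{p\le X}\frac{\log p}{p^{1+t}}+O(1)=\frac{1-X^{-t}}t+O_T(1).
\]
We integrate from $t=0$, where Mertens' product theorem applies. The logarithm of the bracket is then $E_1(\tau)+\log(s-1)+O_T(1/\log X)$. For $p>X$ we have $|z_p|\le e^T(|z|/X)(X/p)^{3/4}$, which gives the bound on $\sum|z_p|^2$. As $z\log(1-p^{-s})=-z_p+O(|z_p|^2)$, we obtain \eqref{eq:approx}. In its first product there are $O(|z|/\log X)$ factors, each of modulus at most $1/\eta$. In the second, each factor has modulus at most $\exp(O_T(|z_p|^2\log(1/\eta)))$. This gives \eqref{eq:upper}.
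\end{proof}

\subsection{Proof of Theorem \ref{thm:sifted}}
We write $z=ye^{-\alpha+i\theta}$ and $R=\lfloor y/3\rfloor+\frac12$. Extend $U$ to be even in $\theta$, and set $U(\alpha,\theta)=e^{-\alpha}U(0,\theta)$ for $\alpha<0$. Let
\[
K(\alpha,\theta)=\frac{e^{-\alpha}U(\alpha,\theta)}{1-\cos\theta}.
\]
The theorem will follow from three lemmas.

\begin{lemma}\label{lem:contour}
We have $0<\kappa<\infty$. There are constants $0<\theta_*<\theta_1<\pi/4$ and $0<\alpha_*<\frac12$, and a simple contour $\mathcal C$, symmetric about the real axis and oriented upwards, with the following properties.
\begin{enumerate}
\item[(i)] It lies in $|z|\ge R$, $|\theta|<\theta_1$. Its upper half leaves $z=R$ along $|z|=R$, then follows a piecewise smooth curve in the half-plane $\theta>0$ of the $(\alpha,\theta)$-plane that is independent of $y$, and is a ray of fixed argument for $|z|\ge y$.
\item[(ii)] On $\mathcal C$ we have $yU\gg|z|$ and $U\ge\kappa e^\alpha(1-\cos\theta)$.
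\item[(iii)] The point $(\alpha_*,\theta_*)$ is a critical point of $K$, and is the only point of $\mathcal C$ with $\theta=\theta_*$ and $K=\kappa$. Near it, $\mathcal C$ is a smooth graph $\theta=\vartheta(\alpha)$ with $\vartheta'(\alpha_*)\ne0$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:decomp}
There are real numbers $\nu_m\ll\log 2m$ and a function $B$, both depending on $y$, such that $|B(z)|\le\exp(-yU+o(|z|))$ uniformly on $\mathcal C$, and for all $k\ge1$,
\begin{equation}\label{eq:decomp}
f_{k,y}=\sum_{m\ge1}\frac{\nu_m}{m^{k+1}}+\frac1{2\pi i}\int_{\mathcal C}B(z)\frac{\dd z}{z^{k+1}}.
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:nu}
The numbers $\nu_m$ constructed in the proof of Lemma~\ref{lem:decomp} satisfy $L\nu_m=b_m+O(1/L)$, uniformly for $m\le y^5$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:sifted} assuming Lemmas \ref{lem:contour}--\ref{lem:nu}]
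We use the bounds $e^{-\gamma}\le b_m<1$, proved independently in Section~\ref{sec:int}. Put $M=\sum_mb_m\phi(m)/m$. By \eqref{eq:decomp},
\[
\nabla^rf_{k,y}=\sum_{m\ge1}\nu_m\frac{\phi(m)}m+\frac1{2\pi i}\int_{\mathcal C}B(z)\phi(z)\frac{\dd z}z.
\]
The terms $y^2\le m\le2y^2$ show that $M\gg(2y^2)^{-k}$. The terms $m>y^5$ contribute $O(Ly^{-5k})$ both to $M$ and to the sum above. So by Lemma~\ref{lem:nu}, that sum is $(1+O(1/L))M/L$.

On $\mathcal C$ we have $r\ll|z|^2$, whence
\[
|\phi(z)|\ll\phi(\lfloor|z|\rfloor)\exp\Big(\frac{r(1-\cos\theta)}{|z|}\Big)\le\phi(\lfloor|z|\rfloor)\exp\Big(\Big(1-\frac\varepsilon\kappa\Big)yU\Big)
\]
by Lemma~\ref{lem:contour}(ii). Thus $B(z)\phi(z)/z\ll Me^{-c\varepsilon|z|}$, and the integral is negligible.
\end{proof}

\subsection{Proof of Lemma \ref{lem:contour}}
Let $w=\alpha+i\theta$ with $\alpha,\theta\ge0$, and $f(w)=e^{-w}(\Ei(w)+\pi i)$. From $f'=-f+1/w$ we get
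\begin{equation}\label{eq:Uder}
U_\alpha=-U+\frac\alpha{|w|^2},\qquad U_\theta=\Im f+\frac\theta{|w|^2},\qquad
U_{\theta\theta}+U=\chi(\theta):=\frac{2\alpha^2}{|w|^4}-\frac{1-\alpha}{|w|^2}.
\end{equation}
Let $\alpha_0\in(0,\frac12)$ be the positive zero of $\Ei$. If $\alpha\ge\alpha_0$, then $U(\alpha,0)\ge0$ and $U_\theta(\alpha,0)=\pi e^{-\alpha}$. So $K\to\infty$ as $\theta\to0^+$, uniformly for bounded $\alpha\ge\alpha_0$.

Now fix $0\le\alpha<\alpha_0$ and let $0<\theta\le\pi/4$. Then $U<0$ for small $\theta$. Since $|w|<1$, we have $\Im(e^wf)\ge\pi-(e-1)>0$. At a zero of $U=\Re f$ this forces $\Im f>0$, and so $U_\theta>0$. Hence $U$ has at most one zero. Next,
\[
f(w)=2\pi ie^{-w}+\int_0^\infty\frac{e^{-u}}{w-u}\dd u.
\]
At $\theta=\pi/4$, with $P=\sqrt2\pi e^{-\alpha}>2.6$, this gives $U\ge P-2/\pi>0$ and $U_\theta\le P+16/\pi^2<(1+\sqrt2)U$. That is, $K>0$ and $K_\theta<0$ there. So $K(\alpha,\cdot)$ is positive on a single interval, and has an interior maximum.

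Let $\theta'$ be any critical point of $K(\alpha,\cdot)$ in this interval, and $\beta=e^\alpha K(\alpha,\theta')>0$. The function $Y=U-\beta(1-\cos\theta)$ vanishes to second order at $\theta'$ and satisfies $Y''+Y=\chi-\beta$. Suppose that $Y''(\theta')\ge0$. Then $\chi(\theta')\ge\beta>0$, and the formula for $\chi$ shows that $\chi\ge\beta$ on $(0,\theta']$. Therefore
\[
Y(\theta)=\int_\theta^{\theta'}\sin(t-\theta)(\chi(t)-\beta)\dd t\ge0,
\]
which is false for small $\theta$. Thus $K_{\theta\theta}<0$ at every such critical point. It follows that there is just one, say $\vartheta(\alpha)$, and that it depends smoothly on $\alpha$.

The maximum $K(\alpha,\vartheta(\alpha))$ tends to infinity as $\alpha\to\alpha_0$, because $K(\alpha_0,\cdot)$ is unbounded. Its right derivative at $\alpha=0$ is $-2K<0$, by \eqref{eq:Uder}. So it attains its minimum $\kappa>0$ at some $\alpha_*\in(0,\alpha_0)$. Put $\theta_*=\vartheta(\alpha_*)$.

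Choose a small $\theta_2>0$ with $K>\kappa$ on $[\alpha_0,\log4]\times(0,\theta_2]$. Then choose $\alpha_2\in(\alpha_*,\alpha_0)$ with $K(\alpha,\theta_2)>\kappa$ for $\alpha_2\le\alpha\le\alpha_0$. The upper half of $\mathcal C$ passes by segments through
\[
(\log(y/R),0),\quad(\log(y/R),\theta_2),\quad(\alpha_2,\theta_2),\quad(\alpha_2,\vartheta(\alpha_2)),
\]
follows the graph of $\vartheta$ to $\alpha=0$, and continues along $\theta=\vartheta(0)$. On it $K\ge\kappa$, with equality only at minimizers on the graph. Together with $U(\log3,0)>0$, this gives (i) and (ii) for a suitable $\theta_1$.

Each minimizer is a critical point of $K$, and hence of
\[
Z=e^{2\alpha}(1-\cos\theta)(K-\kappa)=e^\alpha U-\kappa e^{2\alpha}(1-\cos\theta).
\]
By \eqref{eq:Uder}, $Z_{\alpha\theta}=-2\alpha\theta e^\alpha|w|^{-4}-2\kappa e^{2\alpha}\sin\theta<0$. So $Z_\theta(\cdot,\theta_*)$ vanishes only at $\alpha_*$, and $\vartheta'(\alpha_*)=-Z_{\alpha\theta}/Z_{\theta\theta}\ne0$. This proves (iii).

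\subsection{Proof of Lemma \ref{lem:decomp}}
Let $A$ be a large constant, depending on $\theta_1$.

\smallskip
{\it Step 1: coordinates.} Let $|z|\ge1$, $|\theta|\le\theta_1$ and $X=\max(y,|z|)$. For $u\ge-A-1$ and $|v|\le3\pi/2$, we call $u+iv$ the {\it coordinate} of the point
\[
s=\sigma+\frac{iv}{\log Y},\qquad\text{where}\quad\sigma=1+\frac u{\log X},\quad Y=\max(y,|z|^{1/\sigma}).
\]
For bounded $u$ we have $\log Y=\log X+O(1)$, so $\tau=u+iv+O(1/L)$. If $p>y$ and $\frac12\le|z_p|\le2$, then $\log p=\log Y+O(1)$, and so $\arg z_p=\theta-v+O(1/L)$. Hence
\begin{equation}\label{eq:sep}
|1-z_p|\gg|v-\theta|\quad\text{for all }p>y,\qquad\text{provided }|v-\theta|\ge L^{-1/2}.
\end{equation}
If $z_p=1$ then $p=Y$. So in this strip all poles of $F$ lie on the {\it polar segment} $v=\theta$, $y^\sigma<|z|$. When $|z|\le y$, this is the segment $v=\theta$, $u<-\alpha$, and moreover $|z_p|\le e^{-\alpha-u}$.

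\smallskip
{\it Step 2: a path on which $F$ is small.} Let $\mathcal P_\theta$ be the polygonal path through
\[
-A-\tfrac{\pi i}4,\quad-A+i(\theta-\tfrac\pi2),\quad i(\theta-\tfrac\pi2),\quad i(\theta-\pi),\quad+\infty+i(\theta-\pi).
\]
On each side, $\theta-\Im\tau-\arg\tau\in[\pi,3\pi/2]$; on the first side this uses that $A$ is large. So $e^{i\theta}E_1'(\tau)=-e^{i\theta-\tau}/\tau$ lies in the closed first quadrant. The path moves only down or right, so $\Re(e^{i\theta}E_1)$ increases along it, strictly on the last side, to the limit $0$. Hence
\begin{equation}\label{eq:neg}
\Re\big(e^{i\theta}E_1(\tau)\big)<0\qquad(\tau\in\mathcal P_\theta).
\end{equation}
For $\theta=0$, the same argument applies to the path $\mathcal P$ through $-1$, $-1-\frac{\pi i}2$, $-\frac{\pi i}2$, $-\pi i$, $+\infty-\pi i$.

We claim that for a large constant $T$, and $s$ with coordinate on $\mathcal P_\theta$,
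\begin{equation}\label{eq:decay}
|F|\le e^{-c|z|}\quad(u\le T),\qquad|F|\le\exp\Big(-\frac16\sum_{p>Y}|z_p|\Big)\quad(u\ge T).
\end{equation}
The first bound follows from \eqref{eq:upper}, \eqref{eq:sep} and \eqref{eq:neg} by compactness. For the second, note that $\arg(-z_p)=(\pi-\theta)(\log p/\log Y-1)$. If $y<p\le Y$, then either $|z_p|\ge2$ or this argument is $O(1/L)$, so $|1-z_p|\ge1$. If $Y<p\le Y^{4/3}$, then $|z_p|\le1$ and the argument is at most $5\pi/12$, so $\log|1-z_p|\ge|z_p|/5$. If $p>Y^{4/3}$, then $\log|1-z_p|\ge-2|z_p|$. Finally $\lambda:=(\sigma-1)\log Y\ge\min(T/2,L)$, and Mertens' theorem gives
\[
\sum_{p>Y^{4/3}}p^{-\sigma}\ll e^{-4\lambda/3},\qquad\sum_{Y<p\le Y^{5/4}}p^{-\sigma}\gg e^{-5\lambda/4}.
\]
So the primes $p>Y^{4/3}$ carry a small proportion of $\sum_{p>Y}|z_p|$, and \eqref{eq:decay} follows.

\smallskip
{\it Step 3: the decomposition.} In the sector $|z|\ge y/4$, $|\theta|\le\theta_1$, define
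\[
s_\pm=1+\frac{-A\pm\pi i/4}{\log(z+y)},\qquad\Phi_\pm(z)=1-s_\pm+\int_{s_\pm}^\infty(F-1)\dd s.
\]
We use the principal branch, and paths in the strip that pass above (for $+$) or below (for $-$) both $s=1$ and the polar segment. These functions are holomorphic, and $\Phi_+(\bar z)=\overline{\Phi_-(z)}$. The coordinate of $s_\pm$ is $-A\pm\pi i/4+O(1/L)$. We tacitly adjust the ends of paths by segments of this length, which does not affect the estimates.

By \eqref{eq:decay}, $|F|\le1$ along $\mathcal P_\theta$, while $F-1\ll|z|y^{1-\sigma}$ for $\sigma\ge2+\log|z|$. Therefore $\Phi_\pm\ll\log|z|$. Put
\[
\nu=\frac{\Phi_--\Phi_+}{2\pi i},\qquad\Psi=\frac{\Phi_-+\Phi_+}2-\pi\nu\cot\pi z=\Phi_-+\frac{2\pi i\nu}{e^{-2\pi iz}-1},\qquad B=\Phi-\Psi.
\]
Then $B(\bar z)=\overline{B(z)}$. We set $\nu_m=\nu(m)$ for $m>R$, so that $\nu_m\ll\log m$. For $m<R$ we set $\nu_m=g_{m-1}(m)$; these are bounded by the proof of Lemma~\ref{lem:nu} below.

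Suppose $\theta>0$. Moving the path in \eqref{eq:Phi} downwards gives $\Phi=\Phi_-+S(s_--1,z)$, with $S$ continued radially. By the monodromy of $S$, the quantity $(e^{-2\pi iz}-1)S(s_--1,z)$ is the integral of $F$ over a loop from $s_-$ that winds once counterclockwise around $1$ and encloses no pole. Deform this loop into two pieces. The first goes from $s_-$ to $s_+$, to the right of all singularities, and contributes $2\pi i\nu$. The second, $\mathcal H$, starts at $s_+$, goes clockwise around the right end of the polar segment, and returns to $s_-$ between that segment and the point $1$. Writing $H(z)=\int_{\mathcal H}F\dd s$, we obtain
\begin{equation}\label{eq:BH}
B(z)=\frac{e^{2\pi iz}H(z)}{1-e^{2\pi iz}}.
\end{equation}
On $\mathcal H$ the branch is $0<\arg(s-1)<3\pi/2$, and we use this branch of $E_1$ whenever $H$ is concerned. If $|z|<y$, we may keep $\mathcal H$ in $u<0$. This continues $H$ holomorphically to $y/4\le|z|<y$, $|\theta|\le\theta_1$.

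\smallskip
{\it Step 4: the size of $H$.} Let $\mathcal H$ run down $u=-A$ to $v=\theta+\eta$, out and back along $v=\theta\pm\eta$, and down $u=-A$ again. On $u=-A$ we have $\Re(e^{i\theta}E_1)\le-ce^A/A$, since $E_1(\tau)\sim e^{-\tau}/\tau$. So these pieces are negligible. Along $v=\theta$,
\[
\frac{\partial}{\partial u}\Re\big(e^{i\theta}E_1(u+i\theta)\big)=-\frac{ue^{-u}}{u^2+\theta^2},
\]
which is positive for $u<0$ and negative for $u>0$.

Put $\varrho=L^{-1/5}$. Suppose first that $0\le\alpha\le\log4$ and $\max(\alpha,\theta)\ge\varrho$. Take $\eta=L^{-1/2}$ and turn back at $u=-\alpha+\eta$. On this path $|1-z_p|\gg\eta$ and $E_1'\ll1/\varrho$. So \eqref{eq:upper} gives
\begin{equation}\label{eq:H}
\log|H(z)|\le\Re\big(zE_1(-\alpha+i\theta)\big)+O(yL^{-3/10}).
\end{equation}

Suppose next that $|z|\ge y$ and $\theta=\vartheta(0)$. Take $\eta$ small but fixed, and turn back at $\sigma=2+\log|z|$. For $u\ge T'\ge1$ we have
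\[
\log|F|\le C_\eta\sum_{p>y}\min(1,|z_p|)\ll_\eta|z|\big(1/L+e^{-T'}\big).
\]
For $T'$ large in terms of $\eta$, this is less than $\Re(zE_1(i\theta))$, which is a fixed positive multiple of $|z|$. For $u\le T'$ we use \eqref{eq:upper}. As $\eta$ is arbitrary, $\log|H|\le\Re(zE_1(i\theta))+o(|z|)$.

For $\alpha,\theta\ge0$ we have $E_1(-\alpha+i\theta)=-\Ei(\alpha-i\theta)-\pi i$, so that
\begin{equation}\label{eq:EU}
\Re\big(z(E_1(-\alpha+i\theta)+2\pi i)\big)=-yU(\alpha,\theta).
\end{equation}
Also $|1-e^{2\pi iz}|\gg1$ on the upper half of $\mathcal C$. By \eqref{eq:BH} and symmetry, we obtain the stated bound for $B$ on $\mathcal C$. It also holds in a fixed neighborhood of $(\alpha_*,\theta_*)$.

\smallskip
{\it Step 5: Cauchy's formula.} Fix $y$. We claim that $\Phi\ll_y\log|z|$ for large $z$ with $|\theta|\ge\vartheta(0)$. On the ray $\theta=\vartheta(0)$ this follows from $\Phi=\Psi+B$. For $\Re z\le0$ it follows from the first integral in \eqref{eq:Phi}, since then $|F|\le1$ for real $s>1$.

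In the sector between, apply \eqref{eq:Phi} with $\delta=c/\log|z|$. We have $|1-z_p|\gg1$ for $|s-1|\le2\delta$ and for real $s>1$. In the first range we bound $G$ by \eqref{eq:upper}, and hence $g_j$ by Cauchy's estimate. In the second we use $|F-1|\le\exp(C\sum_p|z_p|)-1$. This gives $\Phi\ll\exp(|z|^{3/2})$. The sector has opening less than $\pi/2$, so the Phragm\'en--Lindel\"of principle for $\Phi(z)/\log z$ proves the claim.

We may therefore expand the circle in $f_{k,y}=\frac1{2\pi i}\int_{|z|=1/2}\Phi z^{-k-1}\dd z$ to get
\[
f_{k,y}=\sum_{m<R}\frac{\nu_m}{m^{k+1}}+\frac1{2\pi i}\int_{\mathcal C}(\Psi+B)\frac{\dd z}{z^{k+1}}.
\]
The residue of $\Psi$ at $m>R$ is $-\nu_m$. Closing its integral to the right, along arcs of half-integer radius, yields \eqref{eq:decomp}.

\subsection{Proof of Lemma \ref{lem:nu}}
Compute the residue $b_m$ over the contour formed by $\mathcal P$, its reflection, and a vertical segment far to the right. This gives the first of the formulas
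\begin{equation}\label{eq:compare}
b_m=1+\frac1\pi\int_{\mathcal P}\Im\big(e^{mE_1(\tau)}\dd\tau\big),\qquad L\nu_m=1+\frac L\pi\int\Im\big(F(s,m)\dd s\big).
\end{equation}
For $m>R$ the second is the identity $\pi\nu_m=\Im\Phi_-(m)$, with coordinate path $\mathcal P_0$. For $m<R$ it holds with path $\mathcal P$, since $\nu_m$ is the residue of $F(s,m)$ at $1$. Indeed, for $u\ge-1$ we then have $|z_p|\le em/y<0.95$, so no other pole is enclosed. In this case the coordinate equals $\tau$, and \eqref{eq:decay} holds on $\mathcal P$ as well.

Write $x=\Re\tau$ in the first integral and $x=(\sigma-1)L$ in the second. We split both at $x_0=\max(T,\log(m/\sqrt y))$.

Consider $x\le x_0$. If $x_0=T$, then $m<R$, and \eqref{eq:approx} gives $F-e^{mE_1}\ll e^{-cm}m/L\ll1/L$. If $x_0>T$, then both integrands are $O(\exp(-y^{1/3}))$. This follows from \eqref{eq:neg} and \eqref{eq:decay}, because $m\ge\sqrt y$, $\sigma\le6$, and beyond the bounded parts of the paths
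\[
\sum_{p>Y}|z_p|\gg\frac{mY^{1-\sigma}}{\log Y}\gg\frac{\sqrt y}L,\qquad
-m\Re E_1(x-\pi i)=m\int_x^\infty\frac{te^{-t}\dd t}{t^2+\pi^2}\gg\frac{me^{-x}}x.
\]

For $x\ge x_0$ we have $s=1+(x-\pi i)/L$ and $|z_p|\le y^{-1/2}$. The prime number theorem and partial summation give
\[
\log F(s,m)=mE_1(x-\pi i)+O(me^{-x}/L^3).
\]
For $x\le7L$ the main term has real part at most $-cme^{-x}/L$, so $F-e^{mE_1}\ll L^{-2}$. For $x>7L$ we have $F-e^{mE_1}\ll me^{-x}$. Integrating these bounds, the two expressions in \eqref{eq:compare} differ by $O(1/L)$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:sharp}

It remains to prove part (ii). Recall $\varrho=L^{-1/5}$, and put
\[
J(z)=H(z)\exp\big(-zE_1(-\alpha+i\theta)\big).
\]
This is holomorphic in $z$. By \eqref{eq:H}, $\log|J|\le CyL^{-3/10}$ on the rectangle $\mathcal R$ given by $\varrho\le\alpha\le\log4$, $|\theta|\le\theta_1$.

\begin{lemma}\label{lem:small}
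Given $\varepsilon>0$, there are $c>0$ and a closed disc $\mathcal D$ in $(0,\log4)\times(0,\theta_1)$ with the following property. If $y$ is large, $r\ge(\kappa+\varepsilon)y^2$, and $\nabla^rf_{k,y}\ge0$ for all $k\ge1$, then $\log|J|\le-cy$ on $\mathcal D$.
\end{lemma}

\begin{lemma}\label{lem:large}
We have $\log|J(ye^{-2\varrho})|\ge-CyL^{-4/5}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii) assuming Lemmas \ref{lem:small} and \ref{lem:large}]
Suppose the hypothesis of Lemma~\ref{lem:small} holds. In $\mathcal R\setminus\mathcal D$, the harmonic measure of $\partial\mathcal D$ at $(2\varrho,0)$ is $\gg\varrho$. This follows from Harnack's inequality in a disc of fixed radius touching the side $\alpha=\varrho$. The two-constants theorem now gives
\[
\log|J(ye^{-2\varrho})|\le CyL^{-3/10}-cyL^{-1/5}.
\]
For large $y$ this contradicts Lemma~\ref{lem:large}.
\end{proof}

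\subsection{Proof of Lemma \ref{lem:small}}
We first show that monotonicity bounds a Laplace transform of $B$, and then invert the transform near a saddle point. Such local inversion, up to exponentially small errors, is a standard idea in analytic microlocal analysis \cite{Sj}. We give a direct argument.

Put $n=r-1$, and let $f_\infty=\lim_kf_{k,y}$. Repeated summation gives
\[
f_{j+1,y}-f_\infty=\sum_{k\ge j}\binom{k-j+n}n\nabla^rf_{k+1,y},
\]
and consequently
\[
\sum_{j\ge0}(f_{j+1,y}-f_\infty)\frac{(-\lambda)^j}{j!}=\sum_{k\ge0}\frac{\nabla^rf_{k+1,y}}{k!\,n!}\int_0^\infty(u-\lambda)^ku^ne^{-u}\dd u.
\]
Let $|\lambda-n|\le n$. For $u\ge n$ we have $|u-\lambda|\le u$. For $u\le n$ and $u'=2n-u$, we have $|u-\lambda|\le u'$ and $u^ne^{-u}\le u'^ne^{-u'}$. So the integral has modulus at most $2(k+n)!$, and
\[
\Big|\sum_{j\ge0}f_{j+1,y}\frac{(-\lambda)^j}{j!}\Big|\le2f_{1,y}\ll1.
\]
Insert \eqref{eq:decomp}. The series contributes $\sum_m\nu_mm^{-2}e^{-\lambda/m}\ll1$, as $\Re\lambda\ge0$. Setting $\xi=y/z=e^{\alpha-i\theta}$ and $\lambda=y^2\Lambda$, we get
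\begin{equation}\label{eq:laplace}
\int_{y/\mathcal C}B(y/\xi)e^{-y\Lambda\xi}\dd\xi\ll y.
\end{equation}
Since $r\ge(\kappa+\varepsilon)y^2$, this holds for all $\Lambda$ in a fixed neighborhood of $\Lambda_*=\kappa(1-e^{i\theta_*})$.

Let $\xi_*=e^{\alpha_*-i\theta_*}$. Near $\xi_*$ define $\mathcal G(\xi)=(E_1(-\log\xi)+2\pi i)/\xi$, so that $\Re\mathcal G=-U$ by \eqref{eq:EU}. We have
\[
-U-\Re(\Lambda_*\xi)=-\big(U-\kappa e^\alpha(1-\cos\theta)\big)-\kappa e^\alpha\big(1-\cos(\theta-\theta_*)\big).
\]
By Lemma~\ref{lem:contour}, this is negative on the whole contour except at $\xi_*$. There it vanishes together with its gradient, and nearby on the contour it is at most $-c|\xi-\xi_*|^2$. If $\omega$ is the unit tangent at $\xi_*$, it follows that
\[
\mathcal G'(\xi_*)=\Lambda_*,\qquad\Re\big(\omega^2\mathcal G''(\xi_*)\big)<0.
\]
The harmonic function $d(\xi)=\Re(\mathcal G(\xi)-\xi\mathcal G'(\xi))$ is nonconstant and vanishes at $\xi_*$. So it takes positive values arbitrarily close to $\xi_*$.

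Fix a small $\delta>0$. Then choose $\mathcal D$, very close to $(\alpha_*,\theta_*)$ in terms of $\delta$, on which $d\ge d_0>0$. Let $\xi_1$ correspond to a point of $\mathcal D$, and put $\Lambda_1=\mathcal G'(\xi_1)$ and
\[
\psi(x)=B(y/\xi)e^{-y\Lambda_1\xi},\qquad\xi=\xi_1+\omega x.
\]
By Taylor's theorem and the bound for $B$, for complex $|x|\le2\delta$ we have
\begin{equation}\label{eq:psi}
\log|\psi(x)|\le y\big(d(\xi_1)-c(\Re x)^2+C(\Im x)^2+o(1)\big).
\end{equation}

Deform the contour in \eqref{eq:laplace} near $\xi_*$ so that it contains the segment $\xi_1+\omega[-\delta,\delta]$, attached by segments of length $O(\delta^2)$. For $\Lambda$ close to $\Lambda_*$, the rest of the contour contributes $o(1)$. Taking $\Lambda=\Lambda_1-it/\omega$ and using $|\xi_1|\le2$, we obtain for a small fixed $0<\beta\le d_0/4$ that
\[
\int_{-\delta}^\delta\psi(x)e^{iytx}\dd x\ll ye^{2\beta y}\qquad(-\beta\le t\le\beta).
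\]
Integration over $t$ gives
\[
\int_{-\delta}^\delta\psi(x)\frac{e^{iy\beta x}-e^{-iy\beta x}}x\dd x\ll y^2e^{d_0y/2}.
\]
Indent the path at $0$ and separate the two exponentials. With $C$ as in \eqref{eq:psi}, shift the first to $\Im x=\beta/(2C)$ and the second to $\Im x=-\beta/(2C)$, keeping the endpoints fixed. We pick up $2\pi i\psi(0)$. By \eqref{eq:psi}, the shifted integrals are at most
\[
\exp\Big(y\Big(d(\xi_1)-\min\Big(\frac{\beta^2}{4C},c\delta^2\Big)+o(1)\Big)\Big).
\]
Hence $|\psi(0)|\le e^{y(d(\xi_1)-c)}$ for a new $c>0$. This says that $|B|\le e^{-yU-cy}$ on $\mathcal D$. The lemma follows from \eqref{eq:BH} and \eqref{eq:EU}.

\subsection{Proof of Lemma \ref{lem:large}}
Let $z=ye^{-2\varrho}$ and $\tau=(s-1)L$. We show that the pole coming from $q$ dominates $H(z)$. The poles on the polar segment are $\tau_p=L\log(z/p)/\log p$. The prime number theorem gives $\tau_q=-2\varrho+O(1/L)$, and $\tau_q-\tau_p\sim\log(p/q)$ for $q<p\le4y$. In particular, the next pole is at distance at least $(2+o(1))/y$ from $\tau_q$.

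Put $F^*=(1-z_q)F$, viewed as a function of $\tau$. The residue of $F$ at $\tau_q$ is $(1+o(1))F^*(\tau_q)$. Since $|(1-w)e^w|\le e^{|w|^2}$ for all $w\in\CC$, Lemma~\ref{lem:approx} gives
\begin{equation}\label{eq:res}
\log|F^*(\tau_q)|\ge z\Re E_1(\tau_q)-O(y/L)=z\Re E_1(-2\varrho)-O(yL^{-4/5}).
\end{equation}

Move $\mathcal H$ across $\tau_q$. The new contour consists of the wedge
\[
\tau=\tau_q-1/y+x(-1\pm i),\qquad0\le x\le\varrho,
\]
the horizontal lines from its ends to $\Re\tau=-A$, and the vertical pieces as before. On the wedge and on $[\tau_q-1/y,\tau_q]$, we have $|1-z_p|\gg(p-q)/y$ for $q<p\le4y$, and $|z_p|\le\frac12$ for $p>4y$. Differentiating \eqref{eq:approx} and applying the Brun--Titchmarsh inequality,
\[
\frac{\rm d}{{\rm d}\tau}\log F^*=-\frac z\tau+O\Big(y+\sum_{q<p\le4y}\frac y{p-q}\Big)=-\frac z\tau+O(y\log L).
\]
As $\log L=o(1/\varrho)$, integration shows that $|F^*(\tau)|\le|F^*(\tau_q)|e^{-c(1+xy)/\varrho}$ on the wedge. There also $|1-z_q|\gg1/y$. So the integral of $F\dd\tau$ over the wedge is $o(|F^*(\tau_q)|)$.

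At the ends of the wedge, $\Re E_1(\tau)=-\gamma-\log|\tau|+O(\varrho)\le\Re E_1(\tau_q)-\frac13$. This inequality persists along the horizontal lines, where $\Re E_1'>0$, and it holds on the vertical pieces too. By \eqref{eq:upper} and \eqref{eq:res}, these parts contribute $O(e^{-cy}|F^*(\tau_q)|)$. Thus $|H(z)|\sim2\pi|F^*(\tau_q)|/L$, and \eqref{eq:res} completes the proof.

\section{Proof of Theorem \ref{thm:fixed}}

Here $y\ge1$ is fixed, constants may depend on $y$, and $h\ge1$. Let $\delta>0$ be small and fixed. Define
\[
D(t)=\lim_{z\to q^{1+t}}\Big(1-\frac z{q^{1+t}}\Big)F(1+t,z)=t^{-q^{1+t}}D_1(t).
\]
By \eqref{eq:G}, $D_1$ is holomorphic near $0$, and $D_0:=D_1(0)>0$. If a function of $\eta\to0^+$ is a polynomial in $1/\eta$ and $\log\eta$, plus $o(1)$, its {\it finite part} is the constant term of that polynomial. Following Hadamard, we write ${\rm f.p.}\int_0^\delta$ for the finite part of $\int_\eta^\delta$. Put
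\[
\mathcal T=\mathop{\rm Res}_{z=q}\frac{g_{q-1}(z)\phi(z)}{z(z-q)}+{\rm f.p.}\int_0^\delta D(t)\phi(q^{1+t})\dd t.
\]
The theorem is the combination of the next two lemmas.

\begin{lemma}\label{lem:reduce}
With $c_m=g_{m-1}(m)/m$ for $m<q$, we have
\[
\nabla^rf_{k,y}=\sum_{m<q}c_m\phi(m)+\mathcal T+O(\phi(q)).
\]
\end{lemma}

\begin{lemma}\label{lem:T}
With $c_q=D_0(-\log q)^{q-1}/(q\cdot q!)$, we have
\[
\mathcal T=c_q\phi(q)\big(W(h)-qW'(h)\log N+O(N^{q-1})\big).
\]
\end{lemma}

\subsection{Proof of Lemma \ref{lem:reduce}}
Let $\chi(x)=x(1-x)^{q-1}$ and $q'>q$. We have $|\chi(x)|\ge\chi(|x|)$ for $|x|\le1$, and $\chi$ increases on $[0,1/q]$. So the component of $\{|\chi|<\chi(1/q')\}$ containing $0$ contains $[0,1/q')$ and lies in $|x|\le1/q'$. In this disc $\chi$ has one zero and no critical point, so the component is bounded by a smooth Jordan curve. Its image $\Gamma(q')$ under $z=1/x$, oriented counterclockwise, surrounds $|z|<q'$ and meets the positive axis only at $q'$. On it,
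\[
|\phi(z)|=|x|^h|\chi(x)|^{r/(q-1)}\le\phi(q')\le\phi(q).
\]

Let $P_k(s)=[z^k]F(s,z)$, so that $\nabla^rf_{k,y}=\int_1^\infty\nabla^rP_k(s)\dd s$. For $s\ge1+\delta$, Cauchy's formula for $F-1$ on $\Gamma(q^{1+\delta/2})$ gives $\nabla^rP_k(s)\ll2^{-s}\phi(q)$. For $0<t\le\delta$ and $\Gamma=\Gamma(q+\frac12)$, the residue theorem gives
\[
\nabla^rP_k(1+t)=D(t)\phi(q^{1+t})+\frac1{2\pi i}\int_\Gamma F(1+t,z)\phi(z)\frac{\dd z}z.
\]
Integrate over $[\eta,\delta]$, using the primitive $S$. In the last term the upper limit contributes $O(\phi(q))$, and the lower limit contributes
\[
\sum_{m\ge1}\frac1{2\pi i}\int_\Gamma\frac{g_{m-1}(z)\eta^{m-z}\phi(z)}{z(z-m)}\dd z.
\]
As $\eta\to0$, the terms with $m>1+\max_\Gamma\Re z$ total $o(1)$. In each remaining term the poles inside $\Gamma$ are integers $0\le j\le q$, and the residue at $j$ is $\eta^{m-j}$ times a polynomial in $\log\eta$. Only $j=m$ contributes to the finite part, and its contribution is found by replacing $\eta^{m-z}$ with $1$. Taking finite parts proves the lemma.

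\subsection{Proof of Lemma \ref{lem:T}}
Put $\ell=\log q$ and $\psi(u)=\phi(qe^u)/\phi(q)$. Then $0<\psi(u)\le1$ for $u\ge0$, and
\[
\psi(u)=\exp\Big(-hu-\frac{qr}{2(q-1)^2}u^2+O(r|u|^3)\Big)\qquad(|u|\le\tfrac12).
\]
Cauchy's estimate on $|u|=1/N$ gives $\psi^{(j)}(0)\ll_jN^j$ and
\begin{equation}\label{eq:herm}
\psi^{(q)}(0)=(-1)^qW(h)+O(N^{q-1}),\qquad q\psi^{(q-1)}(0)=(-1)^{q-1}W'(h)+O(N^{q-2}).
\end{equation}

Near $(t,u)=(0,0)$, the function $(1-e^{u-\ell t})G(1+t,qe^u)$ is holomorphic, with value $D_0$ at the origin. Hence $g_{q-1}(qe^u)=-D_0\ell^{q-1}u^{-q}(1+O(u))$, and the residue in $\mathcal T$ is
\begin{equation}\label{eq:T1}
\phi(q)\Big(-\frac{D_0\ell^{q-1}}{q\cdot q!}\psi^{(q)}(0)+O(N^{q-1})\Big).
\end{equation}

The integral in $\mathcal T$ is $\phi(q)\,{\rm f.p.}\int_0^\delta D(t)\psi(\ell t)\dd t$. Since $D(t)\ll t^{-q}$, the range $t\ge\delta/N$ contributes $O(\phi(q)N^{q-1})$. Expanding $t^{-q^{1+t}}=t^{-q}\exp(-q(q^t-1)\log t)$, we have
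\[
D(t)=\sum_{n<q}t^{n-q}Q_n(\log t)+O(|\log t|^q),\qquad\deg Q_n\le n,\quad Q_0=D_0.
\]
So for $t\le\delta/N$,
\[
D(t)\psi(\ell t)=\sum_{n+j<q}\frac{\ell^j\psi^{(j)}(0)}{j!}t^{n+j-q}Q_n(\log t)+O\Big(\sum_{n\le q}N^{q-n}|\log t|^n\Big).
\]
Over $[0,\delta/N]$ the error integrates to $O(N^{q-1})$. The finite part of a term with $n+j<q-1$ is $O(N^{q-1-n}\log^nN)$, and that of a term with $n+j=q-1$ is $O(N^{q-1-n}\log^{n+1}N)$. All of these are $O(N^{q-1})$, except when $(n,j)=(0,q-1)$. Thus the integral in $\mathcal T$ equals
\begin{equation}\label{eq:T2}
\phi(q)\Big(-\frac{D_0\ell^{q-1}}{(q-1)!}\psi^{(q-1)}(0)\log N+O(N^{q-1})\Big).
\end{equation}
Adding \eqref{eq:T1} and \eqref{eq:T2}, and using \eqref{eq:herm}, completes the proof.

\section{A sequence of integrals}\label{sec:int}

We finish by proving Proposition~\ref{prop:b}. For $0<v<\pi$,
\[
\Im E_1(u-iv)=\int_u^\infty e^{-x}\frac{x\sin v+v\cos v}{x^2+v^2}\dd x.
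\]
As a function of $u$, this increases from $-\infty$ until $u=-v\cot v$, and then decreases to $0$. So it has a unique zero $u(v)$, which depends smoothly on $v$. For fixed $u<0$ it tends to $\pi$ as $v\to0$, and for any fixed $u$ it has a negative limit as $v\to\pi$. Hence $u(v)\to-\infty$ as $v\to0$, and $u(v)\to+\infty$ as $v\to\pi$.

The function $V(v)=-E_1(u(v)-iv)$ is real, and it is strictly monotone since $E_1'\ne0$. From $E_1(\tau)\sim e^{-\tau}/\tau$ we see that it decreases from $+\infty$ to $0$. Move the path in the first formula of \eqref{eq:compare} onto this curve. The negative real axis contributes nothing, as $e^{mE_1}$ is real there, and the vertical connecting segments contribute $o(1)$. We obtain
\[
b_m=1-\frac1\pi\int_0^\pi e^{-mV(v)}\dd v.
\]
So $b_m$ increases strictly to $1$, while $b_1=e^{-\gamma}$ by \eqref{def:b}.

Now fix $k$ and let $y\to\infty$ in $Lf_{k,y}=\int_0^\infty P_k(1+\tau/L)\dd\tau$, where $P_k(s)=[z^k]F(s,z)$. By Lemma~\ref{lem:approx} on $|z|=1$, the integrand tends to $E_1(\tau)^k/k!$. Also $P_k\le P_1^k$, and Mertens' theorem gives $P_1(1+\tau/L)\ll e^{-\tau}\log(2+1/\tau)$. By dominated convergence,
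\[
Lf_{k,y}\to\frac1{k!}\int_0^\infty E_1(\tau)^k\dd\tau=\int_{u_1>\dots>u_k>1}\frac{\dd u_1\cdots\dd u_k}{u_1\cdots u_k(u_1+\dots+u_k)}.
\]
Substituting $x_j=u_{j+1}/u_j$ and integrating over $u_k$ turns the last integral into $I_{k-1}$. Comparison with the case $r=0$ of Theorem~\ref{thm:sifted} completes the proof.

\end{document}
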